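\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\title{Virtual Domination of $3$-manifolds via Heegaard Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sun's theorem that every closed oriented $3$-manifold is the target of a degree-$2$ map from a finite cover of any given closed oriented hyperbolic $3$-manifold. The proof cuts and pastes finite covers of a few fixed surfaces, following a Heegaard diagram of the target.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the Main Result}

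Kahn and Markovic showed that every closed hyperbolic $3$-manifold group contains a quasi-Fuchsian surface subgroup (\cite{KM}). Agol, building on work of Wise, showed that these groups are virtually special and LERF (\cite{Ag2}, \cite{Wi}). A closed hyperbolic $3$-manifold therefore has a rich supply of finite covers, and Agol asked whether they dominate all closed oriented $3$-manifolds. Sun answered the question as follows.

\begin{thm}[\cite{Su2}]\label{main}
Let $M$ and $N$ be closed, connected, oriented $3$-manifolds, with $M$ hyperbolic. Then there are a finite cover $M'\to M$ and a map $f:M'\to N$ of degree $2$.
\end{thm}

Sun's proof builds in $M$ a nearly geodesic model of the $2$-skeleton of $N$. It uses the universal orbifold of \cite{HLMW} to shape the model, exponential mixing of the frame flow to produce its edges, and the panted cobordism theory of Liu and Markovic (\cite{LM}) to produce its faces. Long geometric estimates then show that the model is $\pi_1$-injective. Liu and Sun later lowered the degree to $1$ (\cite{LS}), and Sun extended this to all domains of positive simplicial volume (\cite{Su3}). Those proofs dispense with the orbifold, but they keep the other ingredients and add a connection principle with homological control. We know of no earlier proof that avoids this machinery.

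The purpose of this paper is to give one. From \cite{KM} we need only the existence of a single quasi-Fuchsian surface, which may be arbitrarily far from geodesic. The other inputs are the general facts on subgroups listed in Section \ref{review}. Our only geometric estimate concerns broken geodesics whose sides have length at least $2$ and whose angles are at least $\frac{\pi}{2}$. We prove Theorem \ref{main} in full, but we do not recover the degree-$1$ results of \cite{LS} and \cite{Su3}.

\begin{rem}
Several ideas are borrowed. The overall plan is Sun's (\cite{Su2}): map in a $2$-complex, embed it in a finite cover by LERF, and pinch its complement. Surfaces cut open along a curve with a wide collar are used as building blocks in \cite{Su1}. Joining two copies of a surface along their boundaries is a variant of Freedman--Freedman tubing (\cite{FF}; see also \cite{CLR}, \cite{BC}). Section \ref{injectivity} is a ping-pong argument in the spirit of \cite{Gi} and \cite{BC}. Encoding Heegaard diagrams by covers of one fixed object goes back to Montesinos (\cite{Mo}), and the double cover in Lemma \ref{diagram} is the usual orientation cover of a square-tiled surface.
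\end{rem}

Section \ref{review} states the results we quote. Section \ref{construction} constructs the $2$-complex and deduces Theorem \ref{main} from an injectivity statement, which is proved in Section \ref{injectivity}.

\subsection{Sketch of the Proof}

Take a Heegaard diagram $(\Sigma,\alpha,\beta)$ of $N$. We look for a closed surface $F'$ in a finite cover of $M$, and a degree-$2$ map $\varphi:F'\to\Sigma$, such that the pairs of curves $\varphi^{-1}(\alpha_i)$ bound disjoint surfaces on one side of $F'$, and the pairs $\varphi^{-1}(\beta_k)$ do so on the other side. Such a map $\varphi$ extends to a degree-$2$ map to $N$.

After passing to a cover, $M$ contains an embedded quasi-Fuchsian surface $F$ and two essential surfaces $S_+$ and $S_-$ that leave $F$ on opposite sides, along crossing curves $c$ and $d$. These choices do not depend on $N$. A double cover of the graph $\alpha\cup\beta$ covers the figure eight, and this gives a finite cover $F'$ of $F$ with a degree-$2$ map to $\Sigma$. The preimage of $\alpha_i$ consists of two lifts of a power of $c$, with opposite orientations. We attach a copy of the same cover of $S_+$ to each lift. The remaining boundary curves of the two copies cancel in pairs, and we join each pair by a cover of $F$ cut open along a curve. The curves $\beta_k$ are treated in the same way, using $d$ and $S_-$.

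If all the curves involved have wide collars in the covers of $F$, the resulting complex embeds in a cover of $M$, and hence in a finite cover.

\section{Known Results on Subgroups and Surfaces}\label{review}

Let $M=\HH^3/\Gamma$ be a closed oriented hyperbolic $3$-manifold. A subgroup of $\Gamma$ is \emph{quasi-convex} if its orbits in $\HH^3$ are. Quasi-Fuchsian subgroups have this property.

\begin{thm}[\cite{KM}]\label{surface}
$\Gamma$ has a quasi-Fuchsian subgroup isomorphic to the fundamental group of a closed orientable surface of genus at least $2$.
\end{thm}

\begin{thm}\label{subgroups}
Let $G<\Gamma$ be finitely generated.
\begin{enumerate}
\item $G$ is an intersection of finite index subgroups of $\Gamma$ \textup{(\cite{Ag2})}.
\item If $G$ is quasi-convex, then it is a retract of a finite index subgroup of $\Gamma$ \textup{(\cite{Ag2}, \cite{HW})}.
\item If $G$ is free, then it is quasi-convex \textup{(\cite{Ag1}, \cite{CG}, \cite{Ca})}.
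\end{enumerate}
\end{thm}

Item (3) is a case of the dichotomy between geometrically finite subgroups and virtual fibers. See \cite{AFW} for an account of all three items. Scott proved the analogue of (1) for surfaces, and gave it the following topological form.

\begin{thm}[\cite{Sc}]\label{scott}
Let $W$ be a compact connected surface or a closed hyperbolic $3$-manifold, and let $\widehat W\to W$ be a connected cover with finitely generated fundamental group. Every compact subset of $\widehat W$ projects injectively to some intermediate finite cover of $W$.
\end{thm}

Finally, let $X$ be a compact oriented irreducible $3$-manifold with incompressible boundary. A connected, oriented, properly embedded surface $S\subset X$ is \emph{essential} if it satisfies the following conditions.
\begin{itemize}
\item $S$ is $\pi_1$-injective, and is neither a sphere nor a disc.
\item If an arc in $S$ with ends on $\partial S$ is homotopic into $\partial X$ rel endpoints, then it is homotopic in $S$ into $\partial S$ rel endpoints.
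\end{itemize}
We recall a classical fact.

\begin{lem}\label{essential}
Every class in $H^1(X;\ZZ)$ is dual to a disjoint union of essential surfaces.
\end{lem}

\begin{proof}
Compress and $\partial$-compress a dual surface as long as possible, discarding spheres and discs, which are null-homologous. By the usual innermost circle and outermost arc argument, the double of the result is incompressible in the double $DX$. By the loop theorem, the double $DS$ of each component $S$ is $\pi_1$-injective, and so is its retract $S$. If an arc in $S$ is homotopic into $\partial X$, its double is null-homotopic in $DX$, hence in $DS$. The lifts of $\partial S$ are separating lines in the universal cover of $DS$, so a lift of the arc has both ends on the same line.
\end{proof}

\section{Construction of the $2$-complex and the Degree-$2$ Map}\label{construction}

\subsection{A Heegaard Diagram of $N$}\label{heegaard}

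Triangulate $N$. Let $\Sigma$ be the boundary of a regular neighborhood of the $1$-skeleton, oriented so that this neighborhood lies on its positive side. Let $\alpha_i\subset\Sigma$ be the meridian of the $i$th edge, and let $\beta_k$ be the intersection of $\Sigma$ with the $k$th triangle. Put $\alpha=\bigcup\alpha_i$ and $\beta=\bigcup\beta_k$. Then $N$ is obtained from $\Sigma\times[-1,1]$ by attaching $2$-handles along the curves $\alpha_i\times\{1\}$ and $\beta_k\times\{-1\}$, and then attaching $3$-handles.

The graph $\alpha\cup\beta$ cuts $\Sigma$ into hexagons, four in each tetrahedron. Let $A\subset\Sigma$ be a regular neighborhood of this graph.

\begin{lem}\label{diagram}
Let $F^*$ be a closed connected oriented surface of genus at least $2$, and let $c^*,d^*\subset F^*$ be oriented simple closed curves that meet once, crossing positively. There are a connected finite cover $F'\to F^*$ and a map $\varphi:F'\to\Sigma$ with the following properties.
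\begin{enumerate}
\item $\varphi^{-1}(A)\to A$ is an orientation preserving double cover.
\item $\varphi^{-1}(\alpha_i)$ consists of two curves $a_i^+,a_i^-$, which cover $c^*$ with the same degree. When they are oriented as lifts of $c^*$, the map $\varphi$ sends them homeomorphically onto $\alpha_i$ in opposite directions.
\item The same holds for $\varphi^{-1}(\beta_k)=b_k^+\sqcup b_k^-$, with $d^*$ in place of $c^*$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{frame} at a vertex of $\alpha\cup\beta$ is a positively oriented pair $(v,w)$, where $v$ is a direction along $\alpha$ and $w$ is a direction along $\beta$. Each vertex has two frames, and a frame is determined by either entry. Form a graph $\Theta$ whose vertices are the frames. Over an edge of $\alpha$, join frames whose first entries point the same way along that edge. Over an edge of $\beta$, do the same with the second entries. Then $\Theta\to\alpha\cup\beta$ is a double cover, and it thickens to a double cover $A'\to A$. Give $A'$ the lifted orientation.

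Direct the edges of $\Theta$ by the entries used to define them. Every vertex has one incoming and one outgoing edge of each type, and the $\alpha$-direction crosses the $\beta$-direction positively. So sending $\alpha$-edges to $c^*$ and $\beta$-edges to $d^*$ defines a covering $\Theta\to c^*\cup d^*$ that preserves cyclic orders at vertices. It thickens to an orientation preserving covering $A'\to A^*$, where $A^*$ is a regular neighborhood of $c^*\cup d^*$. Over $\alpha_i$ lie two directed circles, one for each orientation of $\alpha_i$, and each has as many vertices as $\alpha_i$. The same is true over $\beta_k$. This will give (2) and (3).

The circle $\partial A^*$ turns four corners, so the number of corners on a component of $\partial A'$ is divisible by $4$. That number is $6$ or $12$, because each component of $\partial A$ has six corners. Hence it is $12$. Thus $A'$ is connected, and each component of $\partial A'$ covers $\partial A^*$ with degree $3$.

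The surface $B=F^*\setminus\operatorname{int}A^*$ has positive genus and connected boundary. Send the first two standard generators of $\pi_1(B)$ to the permutations $(1\,2)$ and $(2\,3)$, and the others to the identity. Then $\partial B$ is sent to a $3$-cycle, so we get a $3$-fold cover $B'\to B$ with connected boundary. Gluing a copy of $B'$ to each component of $\partial A'$ gives a cover $F'\to F^*$. Since $\Sigma\setminus A$ is a union of open discs, $A'\to A$ extends to a map $\varphi:F'\to\Sigma$ that sends the interior of each copy of $B'$ into one of these discs.
\end{proof}

\subsection{Surfaces in $M$}\label{surfaces}

We are free to replace $M$ by a finite cover.

\begin{prop}\label{setup}
After such a replacement, $M$ contains a closed incompressible surface $\Phi$, with components of genus at least $2$, such that $M=X_+\cup_\Phi X_-$ and the following hold.
\begin{enumerate}
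\item Each component $P$ of the preimage of $\Phi$ in $\HH^3$ lies in a closed convex set $C_P$. These sets are $\Gamma$-equivariant, the stabilizer of $P$ acts cocompactly on $C_P$, and $\dist(C_P,C_{P'})\geq2$ for $P\neq P'$.
\item There are essential surfaces $S_\pm\subset X_\pm$, a component $F$ of $\Phi$, and curves $c\subset\partial S_+\cap F$ and $d\subset\partial S_-\cap F$ with nonzero algebraic intersection number.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G<\Gamma$ be given by Theorem \ref{surface}, so that $\HH^3/G\cong F\times\mathbb{R}$ for a closed orientable surface $F$. Let $P_0\subset\HH^3$ be the preimage of $F=F\times\{0\}$. Let $C$ be a closed metric neighborhood of the convex hull of the limit set of $G$, large enough to contain $P_0$. Then $C$ is convex and $C/G$ is compact.

By Theorems \ref{subgroups}(2) and \ref{scott}, we may assume that $G$ is a retract of $\Gamma$ and that the closed $1$-neighborhood of $C/G$ embeds in $M$. Both properties pass to finite index subgroups containing $G$. Now $F$ is embedded in $M$, and the sets $C_{\gamma P_0}=\gamma C$ satisfy (1).

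The planes $\gamma P_0$ cut $\HH^3$ into regions whose dual graph is a tree. Give the regions alternating signs, and pass to the subgroup of index at most $2$ that preserves the signs. It contains $G$, since $F$ is two-sided. In this cover let $\Phi$ be the image of all the planes, let $F$ be the image of $P_0$, and let $X_\pm$ be the image of the closed regions of sign $\pm$. The manifolds $X_\pm$ are irreducible and have incompressible boundary.

Because $G$ is a retract, $H^1(M;\ZZ)\to H^1(F;\ZZ)$ is onto. Choose classes $u_\pm\in H^1(M;\ZZ)$ with $\langle u_+\cup u_-,[F]\rangle\neq0$, and apply Lemma \ref{essential} to the restriction of $u_\pm$ to $X_\pm$. The boundaries of the two resulting surfaces have nonzero algebraic intersection number on $F$. Hence so do some two of their components $c$ and $d$. Let $S_+$ and $S_-$ be the essential surfaces containing these curves.
\end{proof}

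Orient $F$ so that $X_+$ lies on its positive side. Fix a hyperbolic metric on $\Phi$, and isotope $S_\pm$ in $X_\pm$ so that $c$ and $d$ are geodesics. They cross transversely in at least one point.

\begin{defn}
An essential simple closed curve in a connected finite cover of a component of $\Phi$ is \emph{$R$-separated} if distinct components of its preimage in the universal cover $\HH^2$ are at distance at least $R$.
\end{defn}

\begin{lem}\label{collars}
Let $R>0$.
\begin{enumerate}
\item For any essential simple closed curve $e\subset\Phi$ and any $m\geq1$, some finite cover of a component of $\Phi$ contains an $R$-separated curve that covers $e$ with degree $m$.
\item Some finite cover $F^*$ of $F$ contains $R$-separated geodesics $c^*$ and $d^*$ that cover $c$ and $d$ and meet exactly once.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the annular cover corresponding to $\langle e^m\rangle$, and apply Theorem \ref{scott} to the closed $R$-neighborhood of the closed lift of $e^m$.

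For (2), let $g,h\in\pi_1(F)$ translate along lifts of $c$ and $d$ that cross at a point $o\in\HH^2$. Consider the four half-planes consisting of the points at least as close to $g^{\pm n}o$, respectively $h^{\pm n}o$, as to $o$. As $n\to\infty$, they shrink to the four endpoints of the two axes. So for large $n$ they are pairwise disjoint, and each misses the closed $R$-neighborhood of the other axis. By ping-pong, their complement is a fundamental domain for $\langle g^n,h^n\rangle$. In the quotient, the axes become simple closed geodesics that meet once, and the closed $R$-neighborhood of each is an embedded annulus. Apply Theorem \ref{scott} to the union of these two annuli.
\end{proof}

\subsection{Construction of the $2$-complex}\label{complex}

Fix $R>0$. We build a compact connected $2$-complex $Z$ and a map $j:Z\to M$. All gluings are made by homeomorphisms of circles that commute with the maps to $M$.

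\smallskip
\noindent\textbf{Step I.} Take $F^*,c^*,d^*$ from Lemma \ref{collars}(2), and orient $c$ and $d$ so that $c^*$ crosses $d^*$ positively. Let $F'$, $\varphi$, $a_i^\pm$ and $b_k^\pm$ be given by Lemma \ref{diagram}. Map $F'$ to $M$ by the covering $F'\to F$.

\smallskip
\noindent\textbf{Step II.} Fix $i$, and let $n$ be the common degree of $a_i^+$ and $a_i^-$ over $c$. Theorem \ref{scott}, applied to the cover of $S_+$ corresponding to $\langle c^n\rangle$, gives a connected finite cover $S\to S_+$ with a boundary component $c'$ of degree $n$ over $c$. Take two copies $S^1,S^2$ of $S$. Glue the copy of $c'$ in $S^1$ to $a_i^+$, and the copy in $S^2$ to $a_i^-$. Orient $S^1$ so that it induces the given orientation on $a_i^+$, and give $S^2$ the opposite orientation.

Let $e$ be any other boundary component of $S$. It covers an essential simple closed curve of $\Phi$ with some degree. By Lemma \ref{collars}(1), a finite cover $F_e$ of a component of $\Phi$ contains an $R$-separated curve that covers the same curve with the same degree. Cut $F_e$ along it to get a surface $Q_e$, possibly disconnected, with two boundary components. Glue one of them to the copy of $e$ in $S^1$, and the other to the copy in $S^2$.

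These two copies of $e$ have opposite orientations. So do the two components of $\partial Q_e$, for either orientation of $F_e$. Therefore
\[
U_i=S^1\cup\Big(\bigcup_e Q_e\Big)\cup S^2
\]
is a compact oriented surface, mapped to $X_+$, with $\partial U_i=a_i^+-a_i^-$.

\smallskip
\noindent\textbf{Step III.} Repeat Step II with $S_-$ and $d$. For each $k$ this gives a compact oriented surface $V_k$, mapped to $X_-$, with $\partial V_k=b_k^+-b_k^-$. Put
\[
Z=F'\cup\bigcup_iU_i\cup\bigcup_kV_k,
\]
with no identifications other than those described, and let $j:Z\to M$ be the resulting map.

\begin{thm}\label{embedding}
If $R$ is large enough, then a lift $\tilde j:\widetilde Z\to\HH^3$ of $j$ to universal covers is injective.
\end{thm}

We postpone the proof to Section \ref{injectivity}.

\subsection{Construction of the Map}\label{domination}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{embedding} and equivariance, $j$ lifts to an embedding of $Z$ in $\HH^3/j_*\pi_1(Z)$. By Theorem \ref{scott}, it lifts to an embedding in a finite cover $M'$ of $M$.

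In $M'$ the surfaces $U_i$ leave $F'$ on its positive side, and the surfaces $V_k$ leave on its negative side. They are oriented, hence two-sided. So $Z$ has a regular neighborhood
\[
K=(F'\times[-1,1])\cup\bigcup_i(U_i\times I)\cup\bigcup_k(V_k\times I),
\]
with $\partial U_i\times I\subset F'\times\{1\}$ and $\partial V_k\times I\subset F'\times\{-1\}$. We may assume that the $2$-handles of $N$ are attached along annuli in $A\times\{\pm1\}$, and that the attaching annuli in $K$ are their preimages under $\varphi\times\mathrm{id}$.

Define $f=\varphi\times\mathrm{id}$ on $F'\times[-1,1]$. Let $D_i\times I$ be the $2$-handle attached along $\alpha_i$. By Lemma \ref{diagram}(2), the two components of $\partial U_i=a_i^+-a_i^-$ are mapped to $\alpha_i$ in the same direction. Since $\varphi$ preserves orientation near them, it also sends their normal directions to the same side of $\alpha_i$. Hence the $I$-coordinate on $U_i\times I$ can be chosen so that $f$ is the product map $\partial U_i\times I\to\partial D_i\times I$ on the attaching annuli. Extend $\partial U_i\to\partial D_i$ to a map from $U_i$ to the disc $D_i$, and take its product with $I$. Do the same for each $V_k$. This defines $f$ on $K$, and $f(\partial K)$ lies in the union of the $3$-handles.

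Join the $3$-handles by arcs, in the pattern of a tree, to form a contractible polyhedron $Y\subset N$. The map $f:\partial K\to Y$ extends over $M'\setminus\operatorname{int}K$ with values in $Y$, and we obtain $f:M'\to N$. By Lemma \ref{diagram}(1), a point of $\operatorname{int}A\times(-1,1)$ outside $Y$ has exactly two preimages, and $f$ is an orientation preserving local homeomorphism at both. So $\deg f=2$.
\end{proof}

\section{Injectivity of the $2$-complex}\label{injectivity}

\subsection{Chains of Walls}

Call a component of the preimage of $\Phi$ in $\HH^3$ a \emph{wall}, and the closure of a component of the complement of the walls a \emph{chamber}. Chambers are simply connected. They are the vertices of a tree whose edges are the walls.

A \emph{sheet} of sign $\pm$ is a component of the preimage of $S_\pm$. It is a copy of the universal cover of $S_\pm$, and it lies in a chamber of the same sign. We use three properties of sheets.
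\begin{enumerate}
\item[(a)] A sheet meets the walls exactly along its boundary lines. It has at least two boundary lines, and distinct ones lie in distinct walls.
\item[(b)] Distinct sheets can meet only in walls.
\item[(c)] There is a constant $\kappa$ such that a geodesic segment with both ends in a sheet lies in the $\kappa$-neighborhood of that sheet.
\end{enumerate}
Property (a) holds because $S_\pm$ is essential: an arc in a sheet with both ends on one wall is homotopic into that wall within the chamber. Property (b) holds because $S_\pm$ is embedded in $X_\pm$. Property (c) follows from Theorem \ref{subgroups}(3), since $S_\pm$ is compact and $\pi_1(S_\pm)$ is free.

Next we recall some elementary geometry. Let $C\subset\HH^3$ be closed and convex, let $\dist(x,C)=t>0$, and let $y\in C$ be the point nearest to $x$. For $z\in C\setminus\{y\}$ we have $\angle_y(x,z)\geq\frac\pi2$. So $\angle_x(y,z)$ is at most the angle of parallelism $\arcsin(1/\cosh t)$. In particular, for all $z\in C$,
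\begin{equation}\label{visual}
\angle_x(y,z)<\tfrac\pi4\ \text{ if } t\geq1,
\qquad
\angle_x(y,z)<\tfrac\pi8\ \text{ if } t\geq2.
\end{equation}
Let $E(x,y)$ be the half-space $\{z:\dist(z,y)\leq\dist(z,x)\}$. By \eqref{visual},
\begin{equation}\label{cone}
\angle_x(y,z)<\tfrac\pi4\quad\text{if }\dist(x,y)\geq2\text{ and }z\in E(x,y).
\end{equation}
Suppose that $[x,y]$ and $[y,z]$ have length at least $2$, and that $\angle_y(x,z)\geq\frac\pi2$. Then \eqref{cone} shows that $E(y,x)$ and $E(y,z)$ are disjoint, so
\begin{equation}\label{nested}
E(y,z)\subset E(x,y).
\end{equation}

A \emph{bridge} from a wall $P$ to another wall $P'$ is a shortest segment $[y,y']$ from $C_P$ to $C_{P'}$. It exists by cocompactness, and its length is at least $2$. It makes an angle of at least $\frac\pi2$ with every segment of $C_P$ issuing from $y$, and with every segment of $C_{P'}$ issuing from $y'$. Hence \eqref{cone} gives
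\begin{equation}\label{bridge}
C_P\cap E(y,y')=\emptyset,\qquad C_{P'}\subset E(y,y').
\end{equation}

\begin{lem}\label{feet}
There is a constant $\rho$ with the following property. If a sheet $T$ meets distinct walls $P$ and $P'$, and $[y,y']$ is a bridge from $P$ to $P'$, then $\dist(y,T\cap P)\leq\rho$.
\end{lem}

\begin{proof}
Choose $o\in T\cap P$ and $o'\in T\cap P'$. We may assume $o\neq y$. Then $\angle_y(o,y')\geq\frac\pi2$, while $\angle_y(y',o')<\frac\pi4$ by \eqref{bridge} and \eqref{cone}. So $\angle_y(o,o')>\frac\pi4$. By \eqref{visual}, applied to the convex set $[o,o']$, we have $\dist(y,[o,o'])<2$. Property (c) gives $\dist(y,T)\leq\kappa+2$.

After translating by $\Gamma$, the point $y$ lies in a fixed compact set $L$. Only finitely many sets $C_P$ meet $L$, and only finitely many sheets come within $\kappa+2$ of $L$. So $T\cap P$ is one of finitely many lines, and the distance to each of them is bounded on $L$.
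\end{proof}

Each wall carries the hyperbolic metric lifted from $\Phi$, and is properly embedded in $\HH^3$ with cocompact stabilizer. So we can choose $R$ such that points at distance at least $R$ in a wall are at distance at least $2\rho+2$ in $\HH^3$. This is the $R$ for which we prove Theorem \ref{embedding}. It depends only on the choices in Section \ref{surfaces}.

\begin{prop}\label{chain}
Let $P_0,\dots,P_n$ be walls, with $n\geq1$ and $P_{i-1}\neq P_i$, and let $T_i$ be a sheet meeting $P_{i-1}$ and $P_i$. Suppose that, whenever $T_i$ and $T_{i+1}$ lie on the same side of $P_i$, the lines $T_i\cap P_i$ and $T_{i+1}\cap P_i$ are at distance at least $R$ in $P_i$. Then $P_0\neq P_n$.
\end{prop}

\begin{proof}
Suppose first that all the $T_i$ lie in one chamber. Let $[y_{i-1},x_i]$ be a bridge from $P_{i-1}$ to $P_i$. For $0<i<n$, Lemma \ref{feet} places $x_i$ within $\rho$ of $T_i\cap P_i$, and $y_i$ within $\rho$ of $T_{i+1}\cap P_i$. So the segment $[x_i,y_i]\subset C_{P_i}$ has length at least $2$. Thus the broken geodesic
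\[
y_0,\ x_1,\ y_1,\ x_2,\ \dots,\ y_{n-1},\ x_n
\]
has all sides of length at least $2$ and all angles at least $\frac\pi2$. By \eqref{nested},
\[
x_n\in E(y_{n-1},x_n)\subset\dots\subset E(x_1,y_1)\subset E(y_0,x_1).
\]
The last half-space misses $C_{P_0}$ by \eqref{bridge}. Since $x_n\in C_{P_n}$, we get $P_n\neq P_0$.

In general, split the sequence at those walls $P_i$ for which $T_i$ and $T_{i+1}$ lie on opposite sides. By the first case, each part begins and ends at distinct walls of one chamber. Consecutive parts lie in the two different chambers adjacent to their common wall. So $P_0$, the splitting walls and $P_n$ form an edge path without backtracking in the tree of chambers. Hence $P_0\neq P_n$.
\end{proof}

\subsection{Proof of Theorem \ref{embedding}}

The complex $Z$ is a graph of spaces. Its \emph{horizontal} vertex spaces are $F'$ and the components of the surfaces $Q_e$. Its \emph{vertical} vertex spaces are the copies of finite covers of $S_\pm$. Each edge space is a circle joining a horizontal space to a vertical one, and is essential in both. Therefore $\widetilde Z$ is a tree of \emph{pieces}, each the universal cover of a vertex space.

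The map $\tilde j$ embeds each horizontal piece in a wall, and maps each vertical piece homeomorphically onto a sheet. Every boundary line of a vertical piece is attached to a horizontal piece.

We claim that distinct horizontal pieces map into distinct walls. The reduced path between them in the tree gives walls $P_0,\dots,P_n$ and sheets $T_1,\dots,T_n$. Consecutive horizontal pieces are attached along different boundary lines of a vertical piece, so $P_{i-1}\neq P_i$ by (a). Suppose that $T_i$ and $T_{i+1}$ lie on the same side of $P_i$. Then they have the same sign, so they are attached along distinct lifts of a single $R$-separated curve. This curve is $c^*$ or $d^*$ if the horizontal piece between them covers $F'$. Otherwise it is the curve along which some $F_e$ was cut. Proposition \ref{chain} now proves the claim.

Let $z,z'\in\widetilde Z$ have the same image. If the image lies in a wall, then by (a) both points lie in horizontal pieces. By the claim they lie in the same piece, so $z=z'$.

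Otherwise both points lie in vertical pieces, which by (b) map onto the same sheet. By (a), this sheet meets two distinct walls. By the claim, there is only one horizontal piece over each of these walls, so both vertical pieces are adjacent to the same two horizontal pieces. Two distinct vertices of a tree have at most one common neighbor. Hence the vertical pieces coincide, and again $z=z'$. This proves Theorem \ref{embedding}, and completes the proof of Theorem \ref{main}. \qed

\end{document}
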